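\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bp}{\bar\psi}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\Large Benney--Roskes/Zakharov--Rubenchik System:\\ All Generalized Symmetries, Conservation Laws,\\ Lumps and Dromions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the generalized symmetries of all orders and the local conservation laws of the Benney--Roskes/Zakharov--Rubenchik system in every space dimension $n\ge2$. All these symmetries are point symmetries. We also exclude nonlocal higher symmetries of Fourier multiplier type. In two dimensions we give a necessary and sufficient condition for travelling lumps of Ozawa type, and we construct supersonic dromions containing two arbitrary functions.
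\end{abstract}

\section{Introduction}

The purpose of this article is to complete the symmetry analysis of the Benney--Roskes/Zakharov--Rubenchik (BR/ZR) system and to find localized travelling solutions of it. We start from the work of G\"on\"ul and \"Ozemir \cite{GO} and keep their constants. In the space variables $(x_\perp,y)\in\R^{n-1}\times\R$ the system is
\begin{equation}\label{ZR}
\begin{aligned}
&i\psi_t+a\Delta_\perp\psi+\epsilon_0\psi_{yy}=(b|\psi|^2+w\rho+wd\,\varphi_y)\psi,\\
&\rho_t+c\rho_y+\Delta\varphi+d\,(|\psi|^2)_y=0,\\
&\varphi_t+c\varphi_y+\rho/m+|\psi|^2=0.
\end{aligned}
\end{equation}
Here $\psi$ is complex, $\rho$ and $\varphi$ are real, $a\ne0$, $\epsilon_0,m,w>0$, and $b,c,d\in\R$.

Benney and Roskes \cite{BR} obtained the system for gravity waves, and Zakharov and Rubenchik \cite{ZR} for a wave packet coupled to sound. Its Cauchy problem is studied by Ponce and Saut \cite{PS} and by Luong, Mauser and Saut \cite{LMS}, who also discuss line solitons. The Zakharov system is a special case and the Davey--Stewartson (DS) system is a limit. Solitary travelling waves of the two-dimensional Zakharov system are constructed in \cite{Ria}.

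Ref.~\cite{GO} computes the Lie point symmetries of \eqref{ZR} for $n=2$, $d>0$, and finds an infinite-dimensional algebra. It also gives plane travelling waves, and a stationary lump under two relations among the coefficients. The sequel \cite{GO3} treats Lie symmetries and travelling waves for $n=3$. The motivation in \cite{GO} is the comparison with the DS system, whose point symmetries form a Kac--Moody--Virasoro algebra in the integrable cases \cite{CW}. Point symmetries leave two questions open. The first is whether there are symmetries of higher order. The second is whether there are nonlocal ones, like those which make up the DS hierarchies \cite{SF,MY}. To our knowledge neither has been answered for \eqref{ZR}.

For the first question we adapt to several space variables the formal diagonalization used by Mikhailov, Shabat and Yamilov \cite{MSY}. For the second we use the resonance method of Zakharov and Schulman \cite{ZS}, applied to long and short waves in \cite{Sh}, in the symbolic form of Mikhailov and Novikov \cite{MN}. The profiles of our exact solutions are those of the DS lump \cite{APP,Oz} and the DS dromion \cite{BLMP,FS}. What we add is that \eqref{ZR} carries them exactly, at particular velocities. The results are the following.

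\begin{itemize}
\item For every $n\ge2$ and all values of the coefficients above, each generalized symmetry, of any order, is a point symmetry, and we list these symmetries (Proposition \ref{P1}). In particular the algebra of \cite{GO} has no higher extension.
\item We find all local conservation laws (Proposition \ref{P2}).
\item In a class of translation-invariant nonlocal symmetries which includes the quasi-local ones, only translations and the phase rotation occur (Proposition \ref{P3}).
\item For $n=2$ we determine exactly when there is a travelling lump of Ozawa type. The coefficients have to satisfy one equation instead of two, and there is a new oblique family (Proposition \ref{P4}).
\item We obtain dromions, whose envelope decays exponentially in all directions of the plane (Proposition \ref{P5}). For $n=3$ they give solutions for an open set of coefficients (Corollary \ref{C1}).
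\end{itemize}
Symmetries and conservation laws are treated in Section 2 and exact solutions in Section 3.

\section{The Symmetry Algebra}

\subsection{Normal form}

We eliminate $\rho$, remove the factor $\exp\big(i(2cy-c^2t)/4\epsilon_0\big)$ from $\psi$, and take $x=\sqrt m\,(x_\perp,y-ct)$ as the space variable. Then \eqref{ZR} becomes
\begin{equation}\label{N}
i\psi_t+A\psi=V\psi,\qquad \Box\varphi=Lr,\qquad r=|\psi|^2,\quad V=gr-\mu L\varphi,
\end{equation}
where $A=q(\nabla)$, $L=\partial_t-\delta\cdot\nabla$, $\Box=\Delta-\partial_t^2$ and
\begin{equation}\label{par}
q=m\operatorname{diag}(a,\dots,a,\epsilon_0),\quad \delta=(0,\dots,0,d/\sqrt m),\quad \mu=wm,\quad g=b-wm .
\end{equation}
We use the same letter for a symmetric matrix and for its quadratic and bilinear forms.

\emph{Throughout this section $n\ge2$, $q$ is any nondegenerate real symmetric matrix, $\mu\neq0$, and $\delta\in\R^n$, $g\in\R$ are arbitrary.} With $b=g+\mu$ and $\rho$ rescaled by $m$, the evolution form of \eqref{N} is
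\begin{equation}\label{evo}
\psi_t=i(A-V)\psi,\quad \varphi_t=-\rho-r,\quad \rho_t=-\Delta\varphi-\delta\cdot\nabla r,\quad V=br+\mu(\rho+\delta\cdot\nabla\varphi).
\end{equation}
We abbreviate it to $u_t=K$, where $u=(\psi,\bp,\varphi,\rho)$.

Let $\F$ be the algebra of smooth complex functions of $t$, $x$, $u$ and finitely many $x$-derivatives of $u$. We work locally, on a convex domain. The functions of $(t,x)$ alone form $\F_0$. We write $D_t$ and $D=(D_1,\dots,D_n)$ for the total derivatives on solutions, and $A,L,\Box$ act on $\F$ through them. The linearization $f'=(f'_\psi,f'_{\bp},f'_\varphi,f'_\rho)$ of $f\in\F$ is a row of differential operators.

A \emph{generalized symmetry} is a vector $Q=(Q^\psi,\overline{Q^\psi},Q^\varphi,Q^\rho)\in\F^4$, with $Q^\varphi,Q^\rho$ real, such that $D_tQ=K'Q$. Its evolutionary derivation is $E_Qf=f'Q$. The component $Q^\rho=-D_tQ^\varphi-E_Qr$ is determined by the others. Linearizing the symmetry condition gives
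\begin{equation}\label{zc}
D_t(Q')-E_Q(K')=[K',Q'].
\end{equation}

System \eqref{N} is in Kovalevskaya form with respect to any spatial direction $e$ with $q(e)\ne0$. Hence $\psi,\bp,\varphi$ and their first derivatives in $t$ and $x$ are independent on solutions. The only relations involving derivatives up to second order are \eqref{N} and its conjugate.

\subsection{Splitting of the linearized system}

We replace $D$ by a real variable $k$ in the cone $\{q(k)\neq0\}$. A \emph{symbol} is a formal series $R=R_N+R_{N-1}+\cdots$, where $R_j$ is smooth, positively homogeneous of degree $j$ in $k$, and belongs to $\F$ for fixed $k$. We write $O(N)$ for a symbol of order at most $N$. Symbols form an associative algebra under the usual rule
\[
R\circ S=\sum_\alpha\frac1{\alpha!}\,\partial_k^\alpha R\;D^\alpha S ,
\]
and differential operators are the polynomial symbols. Put
\[
s_\pm=\pm|k|,\qquad \gamma_\pm=s_\pm+\delta\cdot k,\qquad U=V+br.
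\]
Let $C$ be the matrix taking $(u_1,u_2,u_3,u_4)$ to $(u_1,u_2,u_4+s_+u_3,u_4+s_-u_3)$. We label the new components $1,2,+,-$.

If $f'C^{-1}=(a_1,a_2,a_+,a_-)$, then $f'=(a_1,a_2,a_+s_++a_-s_-,a_++a_-)$. A differential operator of negative order is zero, so
\begin{equation}\label{zero}
f'C^{-1}=\big(O(0),O(0),O(-1),O(-1)\big)\quad\Longrightarrow\quad f=f(t,x,\psi,\bp,\varphi).
\end{equation}
From \eqref{evo}, the matrix $M=CK'C^{-1}$ is
\[
M=\begin{pmatrix}
i(q-U)&-ib\psi^2&-i\mu\psi\gamma_+/2s_+&-i\mu\psi\gamma_-/2s_-\\
ib\bp^2&-i(q-U)&i\mu\bp\gamma_+/2s_+&i\mu\bp\gamma_-/2s_-\\
-\gamma_+\circ\bp&-\gamma_+\circ\psi&-s_+&0\\
-\gamma_-\circ\bp&-\gamma_-\circ\psi&0&-s_-
\end{pmatrix}.
\]

We look for $T=1+B$, where $B=O(-1)$ has zero diagonal, and for $\Lambda=\operatorname{diag}(\lambda^j)$ such that
\begin{equation}\label{diag}
MT-D_t(T)=T\Lambda .
\end{equation}
In components this means $\lambda^j=M^{jj}+\sum_{h\ne j}M^{jh}\circ B^{hj}$ and, for $l\ne j$,
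\[
M^{ll}\circ B^{lj}-B^{lj}\circ\lambda^j=D_tB^{lj}-M^{lj}-\sum_{h\ne l,j}M^{lh}\circ B^{hj}.
\]
Suppose that $B$ is known in degrees greater than $-p$. If $\{l,j\}\ne\{+,-\}$, the terms of degree $2-p$ express a nonzero multiple of $qB^{lj}_{-p}$ through known quantities. After this, the terms of degree $1-p$ in the two remaining equations give $|k|B^{\pm\mp}_{-p}$. So $T$ and $\Lambda$ exist.

The first steps of the recursion show that the first two rows of $B$ are $O(-2)$. In leading order,
\[
B^{1\pm}=\frac{\mu\psi\gamma_\pm}{2s_\pm q},\qquad B^{2\pm}=\frac{\mu\bp\gamma_\pm}{2s_\pm q},\qquad B^{\pm1}=\frac{i\bp\gamma_\pm}{q},\qquad B^{\pm2}=-\frac{i\psi\gamma_\pm}{q}.
\]
It follows that
\begin{equation}\label{lam}
\begin{aligned}
\lambda^{1,2}&=\pm i(q-U)+\theta_{1,2}(k)\,r+O(-2),\\
\lambda^\pm&=-s_\pm+\theta_\pm(k)\,r+O(-2),\qquad \theta_\pm=-\frac{\mu\gamma_\pm^2}{s_\pm q},
\end{aligned}
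\end{equation}
where all $\theta_j$ have degree $-1$. Since $n\ge2$, the functions $\theta_\pm$ are nonzero on a dense open set.

For $f\in\F$ write $f'C^{-1}T=(f^1,f^2,f^+,f^-)$, and call the orders of these four symbols the \emph{mode orders} of $f$. By \eqref{diag},
\[
(D_jf)^l=k_j\circ f^l,\qquad (D_tf)^l=D_t(f^l)+f^l\circ\lambda^l .
\]
Let $X=D_t+e\cdot D$ with a constant $e\in\R^n$. It multiplies the leading terms by $iq$, $-iq$, $e\cdot k-s_+$ and $e\cdot k-s_-$. These factors are nonzero on a dense set, again because $n\ge2$. So $X$ raises the mode orders by exactly $(2,2,1,1)$.

The mode orders of $\psi,\bp,\varphi$ are at most $(0,0,-1,-1)$. Those of any function of $t,x,\psi,\bp,\varphi$ and their first derivatives are therefore at most $(2,2,0,0)$. If $Xf$ is such a function, then $f$ has mode orders at most $(0,0,-1,-1)$. The first two rows of $T^{-1}-1$ are $O(-2)$, so $f'C^{-1}$ obeys the same bounds and \eqref{zero} applies. The coefficients of $\psi_t,\bp_t,\varphi_t$ in $Xf$ are then $f_\psi,f_{\bp},f_\varphi$. We have proved the following.

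\begin{lemma}\label{L}
If $(D_t+e\cdot D)f$ depends only on $t,x,\psi,\bp,\varphi$ and their first derivatives in $t$ and $x$, then $f=f(t,x,\psi,\bp,\varphi)$. If in addition it does not contain $\psi_t,\bp_t,\varphi_t$, then $f\in\F_0$.
\end{lemma}

\subsection{Bounds on the order}

Let $Q$ be a generalized symmetry and $S=CQ'C^{-1}$. Define a matrix $R$ by
\begin{equation}\label{SR}
S=TRT^{-1}+E_Q(T)\,T^{-1}.
\end{equation}
Equation \eqref{zc} says that $D_t-M$ commutes with $E_Q-S$. Conjugating by $T$ gives $D_tR-E_Q\Lambda=[\Lambda,R]$.

For $l\ne j$ we get $D_tR^{lj}=\lambda^l\circ R^{lj}-R^{lj}\circ\lambda^j$. The difference $\lambda^l-\lambda^j$ has positive order and a nowhere vanishing leading term, so $R^{lj}=0$. Thus $R=\operatorname{diag}(R^j)$, and each entry satisfies
\begin{equation}\label{scal}
D_tR-[\lambda,R]=E_Q\lambda .
\end{equation}
We drop the mode label while considering one entry, and read the homogeneous components of \eqref{scal} at fixed $k$.

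\medskip
\noindent\textbf{(A) Acoustic modes.} Let $R=R^\pm=O(N)$ with $N\ge1$, and put $X=D_t+(k/s)\cdot D$. By \eqref{lam}, $E_Q\lambda=\theta E_Qr+O(-2)$. The component of degree $j$ of $D_tR+[s,R]$ is $XR_j$ plus a linear combination of $x$-derivatives of $R_{j+1},R_{j+2},\dots$. Also $[\lambda+s,R]=O(N-2)$.

In degrees $N$ and $N-1$, Lemma \ref{L} therefore gives $R_N\in\F_0$ and then $R_{N-1}\in\F_0$. In degree $N-2$ we find, with some $h\in\F_0$,
\begin{equation}\label{ac}
XR_{N-2}+\theta\,\partial_kR_N\cdot\nabla r-r\,\partial_k\theta\cdot DR_N+h=
\begin{cases}0,&N\ge2,\\ \theta E_Qr,&N=1.\end{cases}
\end{equation}
If $N\ge2$, the lemma gives $R_{N-2}\in\F_0$, and hence $\theta\,\partial_kR_N=0$. Euler's identity $k\cdot\partial_kR_N=NR_N$ then yields $R_N=0$. Consequently
\[
R^\pm=O(1),\qquad R^\pm_1\in\F_0,
\]
and \eqref{ac} holds with $N=1$.

\medskip
\noindent\textbf{(B) Schr\"odinger modes.} Let $R=R^1=O(N)$ with $N\ge2$. The argument for $R^2$ is the same, with $i$ replaced by $-i$. Put
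\[
Y=\partial_kq\cdot D,\qquad H_k=\{p\in\R^n:\partial_kq\cdot p=0\}.
\]
From $(Yf)'=Y\circ f'$ we obtain two facts. First, $Yf\in\F_0$ implies $f\in\F_0$. Second, the leading polynomial of each entry of $(Yf)'$ vanishes on $H_k$.

Since $[q,R]=(Y+A)R$, equation \eqref{scal} multiplied by $i$ reads
\begin{equation}\label{sch}
(Y+A+iD_t)R+\partial_kR\cdot DU+\tfrac12\partial_k^2R:D^2U-i[\theta r,R]=O(\max\{N-3,0\}).
\end{equation}
Degrees $N+1$ and $N$ give $YR_N=0$ and $R_N,R_{N-1}\in\F_0$. Degree $N-1$ gives
\[
YR_{N-2}+\partial_kR_N\cdot DU\in\F_0 .
\]
Recall that $U=2br+\mu(\rho+\delta\cdot\nabla\varphi)$. Linearizing in $\rho$, we see that $\partial_kR_N\cdot p$ vanishes on $H_k$. Therefore
\begin{equation}\label{al}
\partial_kR_N=\alpha\,\partial_kq,\qquad \alpha=\frac{NR_N}{2q},\qquad Y\alpha=0,\qquad R_{N-2}+\alpha U\in\F_0 .
\end{equation}

Suppose now that $N\ge3$, and take degree $N-2$ in \eqref{sch}. By \eqref{al},
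\[
\tfrac12\partial_k^2R_N:D^2U=\alpha AU+\tfrac12(\partial_k\alpha\cdot D)YU .
\]
The term $\alpha AU$ cancels against the term $-\alpha AU$ in $AR_{N-2}$. We obtain
\[
Y\big(R_{N-3}+\tfrac12\partial_k\alpha\cdot DU\big)=i\alpha D_tU+(\zeta\cdot D+\zeta_0)U+\cdots,
\]
where $\zeta\in\F_0^n$, $\zeta_0\in\F_0$, and the dots contain neither $\varphi$, $\rho$ nor their derivatives. With the same convention, $D_tU=-\mu(\Delta\varphi+\delta\cdot\nabla\rho)+\cdots$. Linearizing in $\rho$ and in $\varphi$ gives
\[
\zeta\cdot p=i\alpha\,\delta\cdot p,\qquad (\zeta\cdot p)(\delta\cdot p)=i\alpha|p|^2\qquad(p\in H_k).
\]
So $\alpha\,(|p|^2-(\delta\cdot p)^2)=0$ on $H_k$. The quadratic form in this identity is not zero, so it vanishes on at most two hyperplanes. As $q$ is nondegenerate, $\alpha=0$ for all $k$ outside two lines. Hence $R_N=0$.

Thus $R^1,R^2=O(2)$. Moreover $R^1_1\in\F_0$, and \eqref{al} with $N=2$ shows that $R^1_2=\alpha q$ with $\alpha\in\F_0$ and $\partial_k\alpha=0$.

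\subsection{BR/ZR generalized symmetries}

\subsubsection{Reduction to point symmetries}

The first two rows of $T^{-1}$ agree with those of $1-B$ up to $O(-3)$. Inserting the bounds just found into \eqref{SR}, we get
\begin{align*}
&S^{11}=R^1+O(-1),&&S^{12}=O(0),&&S^{1\pm}=-R^1_2B^{1\pm}+O(-1),\\
&S^{\pm1},S^{\pm2}=O(1),&&S^{\pm\mp}=O(0),&&S^{\pm\pm}=R^\pm+O(0).
\end{align*}
The first row of $S$ is $(Q^\psi)'C^{-1}$, and $S^{11}$ is a differential operator. Hence $R^1_2=i\nu q$ and $R^1_1=\eta\cdot k$, with complex functions $\nu(t,x)$ and $\eta(t,x)$. It follows that $S^{1\pm}=\nu M^{1\pm}+O(-1)$. Since the first row of $M$ is $(\psi_t)'C^{-1}$, \eqref{zero} gives
\[
Q^\psi=\nu\psi_t+\eta\cdot\nabla\psi+G(t,x,\psi,\bp,\varphi).
\]
The row $(Q^\varphi)'C^{-1}$ is the sum of the last two rows of $S$, multiplied on the left by $1/2s_+$ and $1/2s_-$. Hence $(Q^\varphi)'_\psi$ and $(Q^\varphi)'_{\bp}$ are $O(0)$, while
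\[
(Q^\varphi)'_\rho=\frac{R_1^+-R_1^-}{2|k|}+O(-1),\qquad (Q^\varphi)'_\varphi=\frac{R_1^++R_1^-}2+O(0).
\]
These are real differential operators. So there are real $\tau(t,x)$, $\xi(t,x)$ and a real function $F$ such that
\[
R_1^\pm=\xi\cdot k-\tau s_\pm,\qquad Q^\varphi=\tau\varphi_t+\xi\cdot\nabla\varphi+F(t,x,\psi,\bp,\varphi).
\]

We return to \eqref{ac} with $N=1$, at a point $k$ where $\theta\ne0$. With $f=R_{-1}/\theta$ it reads
\[
\bp Q^\psi+\psi\overline{Q^\psi}=Xf+(\xi-\tau k/s)\cdot\nabla r+\beta r+h,\qquad\beta,h\in\F_0 .
\]
By Lemma \ref{L}, $f=f(t,x,\psi,\bp,\varphi)$. The time derivatives give $f_\psi=\nu\bp$, $f_{\bp}=\bar\nu\psi$ and $f_\varphi=0$. So $\nu$ is real and $f-\nu r\in\F_0$.

The coefficient of $\nabla\psi$ now gives $\eta=\xi+(\nu-\tau)k/s$. As $k$ varies, this forces $\nu=\tau$ and $\eta=\xi$. Hence $Q$ is the characteristic of a point vector field. The remaining terms give
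\begin{equation}\label{GG}
\bp G+\psi\bar G=\beta r+h
\end{equation}
with new functions $\beta,h\in\F_0$.

\subsubsection{The determining equations}

Put $Z=\tau D_t+\xi\cdot D$. We subtract $Z$ applied to \eqref{N} from the linearized equations and use \eqref{GG}. This leaves
\begin{align}
[\Box,Z]\varphi+\Box F&=[L,Z]r+L(\beta r+h),\label{d1}\\
[iD_t+A,Z]\psi+(iD_t+A-V)G&=\psi\big(g(\beta r+h)-\mu LF-\mu[L,Z]\varphi\big).\label{d2}
\end{align}
In each equation the second derivatives of $\psi$, $\bp$, $\varphi$ must combine into multiples of $A\psi$, $A\bp$, $\Box\varphi$. The operators $A$ and $\Box$ are not proportional. So \eqref{d1} gives
\[
F_\psi=F_{\bp}=0,\qquad \nabla\xi+(\nabla\xi)^T=2\tau_tI,\qquad \xi_t=\nabla\tau .
\]
Similarly \eqref{d2} gives $G_\varphi=0$, $\nabla\tau=0$, and that the second-order part of $[A,Z]$ equals $\vartheta A$ for some $\vartheta(t,x)$. Contracting with $q^{-1}$, we find $n\vartheta=2\operatorname{div}\xi=2n\tau_t$. After elimination of $A\psi$, the coefficient of $\psi_t$ in \eqref{d2} gives $\vartheta=\tau_t$.

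Therefore $\vartheta=\tau_t=0$. So $\tau$ is constant and $\xi=\xi_0+Jx$, with constant $\xi_0$ and $J$ such that $J^T=-J$ and $Jq=qJ$. Now $Z$ commutes with $\Box$ and $iD_t+A$, and $[L,Z]=-(J\delta)\cdot D$. The first derivatives of $\psi$ in \eqref{d1} give
\[
(F_\varphi-\beta)Lr=-(J\delta)\cdot\nabla r,\qquad\text{that is,}\qquad F_\varphi=\beta,\quad J\delta=0 .
\]

In \eqref{d2}, after elimination of $A\bp$, the coefficient of $\bp_t$ gives $G_{\bp}=0$. The terms quadratic and linear in $\nabla\psi$ then give $G=G_1(t)\psi+G_0(t,x)$. The coefficient of $\varphi_t$ gives $G_0=-\beta\psi$, so $G_0=\beta=0$. By \eqref{GG}, $h=0$ and $G_1=i\chi(t)$ with $\chi$ real. What remains is
\begin{equation}\label{Fchi}
F=F(t,x),\qquad \mu LF=\dot\chi,\qquad \Box F=0 .
\end{equation}
Thus $F=\chi/\mu+P(x+t\delta)$, where $\Delta P-(\delta\cdot\nabla)^2P=\ddot\chi/\mu$. The two sides of this equation depend on the independent variables $x+t\delta$ and $t$, so both are constant. Conversely, the functions found satisfy \eqref{d1} and \eqref{d2}. We have arrived at the main result.

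\begin{prop}\label{P1}
Let $n\ge2$, $\det q\ne0$ and $\mu\ne0$. Every generalized symmetry of \eqref{N}, of any order, is the characteristic of a Lie point symmetry. The symmetry algebra is spanned by
\begin{align*}
&\partial_t,\quad \partial_{x_1},\dots,\partial_{x_n},\qquad (Jx)\cdot\nabla\quad(J^T=-J,\ Jq=qJ,\ J\delta=0),\\
&\mathcal W(\chi,P)=\chi(t)\,(i\psi\partial_\psi-i\bp\partial_{\bp})+\Big(\frac{\chi(t)}\mu+P(x+t\delta)\Big)\partial_\varphi ,
\end{align*}
where $\chi$ is a real polynomial of degree at most two and $P$ is a real solution of
\[
\Delta P-(\delta\cdot\nabla)^2P=\ddot\chi/\mu .
\]
\end{prop}

\begin{rmk}
For $n=2$ and $d>0$ there are no rotations, and we recover the algebra of \cite{GO}. Its three cases $m<d^2$, $m>d^2$ and $m=d^2$ are those in which the equation for $P$ is hyperbolic, elliptic and degenerate.
\end{rmk}

\begin{rmk}
The condition $n\ge2$ cannot be dropped. If $n=1$ and $\delta=1$, then $\Box=-(\partial_t+\partial_x)L$, and $z=\varphi_t+\varphi_x+r$ satisfies $Lz=0$. Hence $Q^\psi=0$, $Q^\varphi=F(x+t,z,z_x,z_{xx},\dots)$ is a symmetry for every real function $F$.
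\end{rmk}

\subsection{Conservation laws}

Equations \eqref{N} are the Euler--Lagrange equations of
\[
\mathcal L=\tfrac i2(\bp\psi_t-\psi\bp_t)-q(\nabla\psi,\nabla\bp)-\tfrac g2r^2+\mu rL\varphi-\tfrac\mu2\big(|\nabla\varphi|^2-\varphi_t^2\big).
\]
They are analytic and in Kovalevskaya form, so Noether's theorem applies in the following form \cite[Theorem 5.58]{Olver}. Local conservation laws modulo trivial ones correspond bijectively to generalized variational symmetries modulo trivial ones. Here a current is trivial if it agrees on solutions with an identically divergence-free current.

Every variational symmetry is a symmetry of \eqref{N}, so it appears in Proposition \ref{P1}. Conversely, the translations and rotations listed there preserve the action. By \eqref{Fchi}, the field $\mathcal W(\chi,P)$ changes $\mathcal L$ by the divergence
\[
\mu\,\partial_t(\varphi F_t)-\mu\nabla\cdot(\varphi\nabla F).
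\]
All the symmetries are therefore variational, and Noether's formula gives the densities.

\begin{prop}\label{P2}
Under the assumptions of Proposition \ref{P1}, the local conservation laws of \eqref{N} of all orders are spanned, modulo trivial ones, by those with the densities
\begin{align*}
&q(\nabla\psi,\nabla\bp)+\tfrac g2r^2+\mu r\,\delta\cdot\nabla\varphi+\tfrac\mu2\big(\varphi_t^2+|\nabla\varphi|^2\big),\\
&\Pi=\operatorname{Im}(\bp\nabla\psi)-\mu(\varphi_t+r)\nabla\varphi,\qquad (Jx)\cdot\Pi,\\
&\chi r-\mu\big((\varphi_t+r)F-\varphi F_t\big),\qquad F=\chi/\mu+P(x+t\delta).
\end{align*}
The flux of the last one is $2\chi\,q\operatorname{Im}(\bp\nabla\psi)+\mu(F\nabla\varphi-\varphi\nabla F+rF\delta)$.
\end{prop}

\subsection{Nonlocal symmetries}

The higher symmetries of integrable equations in $2+1$ dimensions are usually quasi-local, that is, they involve inverses of constant-coefficient operators \cite{MY}. Proposition \ref{P1} does not cover such symmetries, so we treat them separately.

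In this subsection $k$ is the Fourier variable, $\nabla\leftrightarrow ik$, and
\[
(u^1,u^2,u^+,u^-)=\big(\psi,\ \bp,\ \rho+i|\nabla|\varphi,\ \rho-i|\nabla|\varphi\big).
\]
Consider formal series $Q=Q_1+Q_2+\cdots$ of multilinear Fourier multipliers,
\[
\widehat{Q^j_p}(k)=\sum_{l_1,\dots,l_p}\int_{k_1+\dots+k_p=k}Q^j_{l_1\dots l_p}(k_1,\dots,k_p)\,\hat u^{l_1}(k_1)\cdots\hat u^{l_p}(k_p),
\]
with measurable symmetrized symbols. The right-hand side $K$ of \eqref{evo} has this form. Its linear symbol is $-i\operatorname{diag}(\omega_j)$, where $\omega_1=q$, $\omega_2=-q$ and $\omega_\pm=s_\pm$. Its quadratic symbols include
\[
K^1_{1\pm}(k,\kappa)=-K^2_{2\pm}(k,\kappa)=-\frac{i\mu\gamma_\pm(\kappa)}{4s_\pm(\kappa)},\qquad K^\pm_{12}(k_1,k_2)=-\frac i2\gamma_\pm(k_1+k_2).
\]
In each degree the equation $[K,Q]=0$ is an algebraic identity between symbols. We call $Q$ a \emph{nonlocal symmetry} if these identities hold almost everywhere and the following two conditions are met.
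\begin{itemize}
\item The symbols of $Q_1$ are quotients of real-analytic functions on $\R^n\setminus\{0\}$.
\item There is a nonzero real-analytic function on $\R^n\setminus\{0\}$, with zero set $\Sigma$, such that the symbols of $Q_2$ are continuous wherever $k_1,k_2,k_1+k_2\notin\Sigma\cup\{0\}$.
\end{itemize}
Nothing more is required of $Q_3,Q_4,\dots$, and no convergence is assumed. Translation-invariant quasi-local polynomials without constant term satisfy both conditions. Some such conditions are necessary, since every diagonal $Q_1$ extends formally if poles on the resonance sets are allowed.

We enlarge $\Sigma$ by $0$ and by the zeros of $\gamma_\pm$ and of the denominators of $Q_1$. It is still closed and nowhere dense, and it contains at most countably many hyperplanes.

In degree one, $(\omega_j-\omega_l)Q^j_l=0$, so $Q_1=\operatorname{diag}(f_j)$. In degree two,
\[
\big(f_j(k_1+k_2)-f_l(k_1)-f_h(k_2)\big)K^j_{lh}=-i\big(\omega_j(k_1+k_2)-\omega_l(k_1)-\omega_h(k_2)\big)Q^j_{lh}.
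\]
By continuity this holds whenever $k_1,k_2,k_1+k_2\notin\Sigma$. So, for arguments outside $\Sigma$,
\begin{equation}\label{res}
\begin{aligned}
f_1(k+\kappa)-f_1(k)&=f_\pm(\kappa)&&\text{if }\ q(k+\kappa)-q(k)=\pm|\kappa|,\\
f_2(k+\kappa)-f_2(k)&=f_\mp(\kappa)&&\text{if }\ q(k+\kappa)-q(k)=\pm|\kappa|,\\
f_1(k+\kappa)+f_2(-k)&=f_+(\kappa)&&\text{if }\ q(k+\kappa)-q(k)=|\kappa|.
\end{aligned}
\end{equation}

Let $f$ be $f_1$ or $f_2$, and take the upper sign. Write $\kappa=\varepsilon e$ and $k=p-\varepsilon e/2$, with $|e|=1$ and $\varepsilon>0$. The resonance condition becomes $2q(p,e)=1$, which does not contain $\varepsilon$. It is preserved when $p$ moves in a direction $e'$ with $q(e',e)=0$. For $p\notin\Sigma$ and small $\varepsilon$ we thus have
\[
\partial_{e'}f(p+\varepsilon e/2)=\partial_{e'}f(p-\varepsilon e/2).
\]
This holds first for $\varepsilon e\notin\Sigma$. It extends to all small $\varepsilon$ by continuity, because $p$ and $e'$ can be adjusted continuously when $e$ is perturbed.

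Divide by $\varepsilon$ and let $\varepsilon\to0$. The Hessian $\mathsf H$ of $f$ at $p$ satisfies $\mathsf H(e,e')=0$. Hence every unit vector $e$ with $2q(p,e)=1$ is an eigenvector of $q^{-1}\mathsf H$. Take $|2qp|>1$.

If $n\ge3$, these vectors form a connected sphere which spans $\R^n$. The eigenvalue is continuous on it and takes finitely many values, so $q^{-1}\mathsf H$ is scalar.

If $n=2$, there are two independent such vectors $e_1,e_2$. By the symmetry of $\mathsf H$, their eigenvalues agree when $q(e_1,e_2)\ne0$. This inequality holds for an open set of $p$. Indeed, as $p\to\infty$ along a ray, $e_1$ and $e_2$ tend to $\pm e_0$ with $e_0\perp qp$, and $q(e_0)\neq0$ for a generic ray.

In both cases $\mathsf H=\alpha(p)q$ on some ball. Symmetry of third derivatives gives $q_{jl}\,\partial_h\alpha=q_{hl}\,\partial_j\alpha$, and contraction with $q^{-1}$ gives $(n-1)\nabla\alpha=0$. By analyticity on the connected set $\R^n\setminus\{0\}$, there are constants such that
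\[
f_j=\alpha_j\omega_j+\beta_j\cdot k+c_j,\qquad j=1,2 .
\]

For fixed $\kappa$, each resonance condition in \eqref{res} defines a hyperplane with normal $q\kappa$. For almost every $\kappa$, no hyperplane with this normal lies in $\Sigma$, so $k$ can be chosen with all arguments outside $\Sigma$. The first two lines of \eqref{res} then give $f_\pm=\alpha_j\omega_\pm+\beta_j\cdot\kappa$ for both $j=1$ and $j=2$. Hence $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$. The third line gives $c_1+c_2=0$.

So $Q_1$ is the linear part of a combination of $K$, $\nabla u$ and $(u^1,-u^2,0,0)$. Subtract this combination from $Q$. If $Q_p$ is the lowest remaining term, then $p\ge2$ and
\[
\Big(\omega_j(k_1+\dots+k_p)-\sum_i\omega_{l_i}(k_i)\Big)Q^j_{l_1\dots l_p}=0 .
\]
The first factor is analytic on the connected set where all $k_i$ and their sum are nonzero. It does not vanish identically, since its mixed derivative in $k_1,k_2$ is the Hessian of $\omega_j$, which is nonzero for $n\ge2$. Hence $Q_p=0$ almost everywhere. This proves the following.

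\begin{prop}\label{P3}
Under the assumptions of Proposition \ref{P1}, every nonlocal symmetry of \eqref{N} is a complex linear combination of the time translation, the space translations and the phase rotation $i\psi\partial_\psi-i\bp\partial_{\bp}$.
\end{prop}

\section{Exact Solutions}

Let $n=2$, with the coefficients \eqref{par}. For a velocity $v\in\R^2$ put
\[
X=x-vt,\qquad \sigma(k)=|k|^2-(v\cdot k)^2,\qquad \ell(k)=(v+\delta)\cdot k .
\]
The speed of sound in \eqref{N} is $1$. On functions of $X$ we have $\Box=\sigma(\nabla)$ and $L=-\ell(\nabla)$. Let $\Psi,W$ be real and $2qk_0=v$. Then
\begin{equation}\label{ans}
\psi=e^{i(k_0\cdot x-(q(k_0)+\omega)t)}\,\Psi(X),\qquad \varphi=-\ell(\nabla)W(X)
\end{equation}
solves \eqref{N} provided that
\[
\sigma(\nabla)W=\Psi^2,\qquad A\Psi+\omega\Psi=\Psi\,(g\sigma-\mu\ell^2)(\nabla)W.
\]
We call $v$ \emph{admissible} if
\begin{equation}\label{adm}
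|v|\ne1,\qquad \tr(\sigma^{-1}q)=0,\qquad g\sigma-\mu\ell^2=\kappa q\quad\text{for some }\kappa\ne0 .
\end{equation}
The reduced equations are then
\begin{equation}\label{DS}
\sigma(\nabla)W=\Psi^2,\qquad A\Psi+\omega\Psi=\kappa\,\Psi\,AW .
\end{equation}
These are the stationary equations of an integrable DS system, namely DS\,II if $|v|<1$ and DS\,I if $|v|>1$.

Conditions \eqref{adm} can be solved explicitly. The trace condition is
\[
\epsilon_0(1-v_1^2)+a(1-v_2^2)=0 .
\]
For $a>0$ it forces $\det\sigma=1-|v|^2<0$. The entries $11$, $12$ and $22$ of $g\sigma-\mu\ell^2$ are
\[
g-bv_1^2,\qquad -v_1(bv_2+\mu\delta_2),\qquad g-bv_2^2-2\mu\delta_2v_2-\mu\delta_2^2 .
\]
The second must vanish, and the other two must be $\kappa ma$ and $\kappa m\epsilon_0$. This leaves two cases.

\medskip
\noindent\textbf{(i)} When $v_1=0$, we need $1+\epsilon_0/a\ge0$, and
\begin{equation}\label{c1}
v_2=\pm\sqrt{1+\frac{\epsilon_0}a},\qquad b=wm-\frac{aw}{2\epsilon_0}\big(d+\sqrt m\,v_2\big)^2,\qquad \kappa=-\frac{w\,(d+\sqrt m\,v_2)^2}{2m\epsilon_0}.
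\end{equation}
This velocity is admissible unless $d+\sqrt m\,v_2=0$. It is supersonic for $a>0$ and subsonic for $a\le-\epsilon_0$.

\medskip
\noindent\textbf{(ii)} When $v_1\ne0$ and $d\ne0$, we need $b\ne0$, and
\begin{equation}\label{c2}
\begin{aligned}
&b=\frac w2\Big(m+d^2-\frac{m\epsilon_0}a\Big),\qquad &&v_2=-\frac{wd\sqrt m}b,\\
&v_1^2=1+\frac a{\epsilon_0}(1-v_2^2), &&\kappa=\frac{(b-wm)(b-wd^2)}{bm\epsilon_0}.
\end{aligned}
\end{equation}
This velocity is admissible if $v_1^2>0$, $|v|\neq1$ and $\kappa\ne0$.

\medskip
In each case the coefficients satisfy a single equation, the one for $b$.

\subsection{Travelling lumps}

By a \emph{lump of Ozawa type} we mean a smooth solution of \eqref{N} with
\[
\psi=\frac{C_0\,e^{i(k_0\cdot x-\omega_0t)}}{\Omega(x-vt)},\qquad C_0\ne0,
\]
where $\Omega-1$ is a positive definite quadratic form. No ansatz is imposed on $\varphi$.

Suppose that $v$ is admissible, $|v|<1$ and $\kappa<0$. Take $\Omega=1+\lambda^2X\cdot\sigma^{-1}X$ with $\lambda>0$. In linear coordinates in which $\sigma=I$ we have $\tr q=0$, and so
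\begin{equation}\label{id}
\sigma(\nabla)\log\Omega=\frac{4\lambda^2}{\Omega^2},\qquad A\,\frac1\Omega=\frac{8\lambda^4q(X)}{\Omega^3}=-\frac2\Omega\,A\log\Omega .
\end{equation}
Therefore \eqref{DS} has the solution
\begin{equation}\label{lump}
\Psi=\frac{\lambda\sqrt{-8/\kappa}}{\Omega},\qquad W=-\frac2\kappa\log\Omega,\qquad\omega=0 .
\end{equation}

Conversely, let a lump of Ozawa type be given. The imaginary part of $(i\psi_t+A\psi)/\psi=V$ gives $2qk_0=v$. The real part gives $V=\Omega A(1/\Omega)+\text{const}$. Applying $\Box$ to $V=gr-\mu L\varphi$, we get
\begin{equation}\label{nec}
\sigma(\nabla)V=(g\sigma-\mu\ell^2)(\nabla)\,r,\qquad r=|C_0|^2\Omega^{-2}.
\end{equation}
Choose linear coordinates in which $\Omega=1+|z|^2$, where $z=X_1+iX_2$. Then
\[
V-\text{const}=-\frac{2\tr q}\Omega+\frac{8q(X)}{\Omega^2}=\frac\alpha{z^2}+\frac{\bar\alpha}{\bar z^2}+\frac\beta{z\bar z}+O(|z|^{-4}).
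\]
Here $\beta=2\tr q$, and $(\alpha,\beta)\ne(0,0)$ because $q\neq0$. The expansion can be differentiated termwise.

Write $\sigma(\nabla)=\sigma_1\partial_z^2+\bar\sigma_1\partial_{\bar z}^2+\sigma_0\partial_z\partial_{\bar z}$. The right-hand side of \eqref{nec} is $O(|z|^{-6})$. So the coefficients of $z^{-4}$, $z^{-3}\bar z^{-1}$ and $z^{-2}\bar z^{-2}$ on the left vanish:
\[
\sigma_1\alpha=\sigma_1\beta=\sigma_0\beta=0 .
\]
Hence $\sigma_1=0$. As $\sigma$ is positive on $v^\perp$, we have $\sigma_0>0$, and therefore $\beta=0$. This means that $|v|<1$ and $\tr(\sigma^{-1}q)=0$.

By \eqref{id}, $V=-2A\log\Omega+\text{const}$ and $\sigma(\nabla)\log\Omega=C_1r$ with $C_1>0$. Equation \eqref{nec} becomes $(g\sigma-\mu\ell^2+2C_1q)(\nabla)r=0$. Since $r$ is integrable and nonzero, the Fourier transform gives \eqref{adm} with $\kappa=-2C_1<0$.

\begin{prop}\label{P4}
For $n=2$, system \eqref{N} has a lump of Ozawa type with velocity $v$ if and only if $v$ is admissible, $|v|<1$ and $\kappa<0$. In that case \eqref{ans} and \eqref{lump} give such a lump for every $\lambda>0$.
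\end{prop}

\begin{rmk}
The lump of \cite{GO} is at rest in the variables of \eqref{ZR}. It is case (i) with the additional requirement $v_2=-c\sqrt m$, which accounts for the second relation imposed there.

The lumps of case (ii) move obliquely. They exist, for instance, whenever $-\epsilon_0\le a<0$, $d^2>m(1-\epsilon_0/a)$ and $b$ is as in \eqref{c2}. To see this, put $E=-\epsilon_0/a\ge1$, so that $\delta_2^2>1+E$ and $v_2=-2\delta_2/(1+E+\delta_2^2)$. Then $v_1^2=1-(1-v_2^2)/E>0$. Also $(1+E)v_2^2<1$, which is equivalent to $|v|<1$. Finally $wm<b<wd^2$, so $\kappa<0$. An example is $a=-\epsilon_0$, $d=2\sqrt m$, $b=3wm$, $v=(\pm\frac23,-\frac23)$.
\end{rmk}

\subsection{Supersonic dromions}

Let $v$ be admissible and $|v|>1$. Choose linear coordinates $(\xi,\eta)$ in the $X$-plane such that $\sigma(\nabla)=\partial_\xi\partial_\eta$. The trace condition says that $A=q_1\partial_\xi^2+q_2\partial_\eta^2$ for some constants $q_1,q_2$.

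We use the separated form of the DS\,I dromion \cite{FS}. Let $f_1,f_2\in L^2(\R)$ be smooth and real, with $\kappa\|f_1\|^2\|f_2\|^2<2$. Suppose that
\[
f_j''=(W_j''+\lambda_j)f_j
\]
for smooth real functions $W_j$ and real constants $\lambda_j$. This is no restriction if $f_j>0$, since the equation then defines $W_j$. Put
\begin{equation}\label{drom}
\begin{aligned}
&\Omega=1-\frac\kappa2\int_{-\infty}^\xi f_1^2\int_{-\infty}^\eta f_2^2,\qquad &&\Psi=\frac{f_1(\xi)f_2(\eta)}\Omega,\\
&\kappa W=-2\log\Omega+W_1(\xi)+W_2(\eta),&&\omega=-q_1\lambda_1-q_2\lambda_2 .
\end{aligned}
\end{equation}
The function $\Omega$ lies between two positive constants. Differentiation gives $(\log\Omega)_{\xi\eta}=-\kappa\Psi^2/2$, which is the first equation of \eqref{DS}. From $2f_1'\Omega_\xi=f_1\Omega_{\xi\xi}$ we obtain
\[
\Psi_{\xi\xi}=\frac{f_1''f_2}\Omega-2\Psi\,(\log\Omega)_{\xi\xi}=(\kappa W_{\xi\xi}+\lambda_1)\Psi .
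\]
The same identity holds for $\eta$. Together they give the second equation of \eqref{DS}.

\begin{prop}\label{P5}
For every admissible $v$ with $|v|>1$, formulas \eqref{ans} and \eqref{drom} define smooth solutions of \eqref{N} on $\R\times\R^2$, depending on two arbitrary functions. If $f_1$ and $f_2$ decay exponentially, then $|\psi|$ decays exponentially in every direction.
\end{prop}

When $f_1,f_2$ are multiples of $\operatorname{sech}$, we can take $W_j=-2\log\cosh$ and $\lambda_j=1$. This gives
\[
\Psi=\frac{\sqrt{-2\theta/\kappa}}{\Theta},\qquad W=-\frac2\kappa\log\Theta,\qquad \Theta=\cosh\xi\cosh\eta+\theta e^{\xi+\eta},
\]
for any constant $\theta>-1/4$ with $\theta\kappa<0$. The potential $\varphi$ is bounded. As for DS\,I, the mean field $V$ does not decay along two lines, which here are the Mach lines through the dromion.

\begin{rmk}
Case (i) contains the classical Zakharov system $i\psi_t+\Delta\psi=\rho\psi$, $\rho_{tt}-\Delta\rho=\Delta|\psi|^2$, with $v=(0,\sqrt2)$ and $\kappa=-1$. Taking $\theta=1$, we see that it has the solution
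\[
\psi=\frac{\sqrt2\,e^{i(y/\sqrt2+t/2)}}{\Theta},\qquad \rho=-2\Delta\log\Theta,\qquad \xi,\eta=\frac{x\pm(y-\sqrt2\,t)}2 .
\]
\end{rmk}

For $n=3$ the equation for $b$ can be absorbed into an angle. Solutions of \eqref{N} depending only on $t$, $x_1$ and $x_2\sin\vartheta+x_3\cos\vartheta$ satisfy the two-dimensional system with $\epsilon_0$ replaced by $\epsilon_0\cos^2\vartheta+a\sin^2\vartheta$ and $d$ replaced by $d\cos\vartheta$.

Let $a,d>0$, and take the upper sign in \eqref{c1}. As $\vartheta$ runs from $0$ to $\pi$, the required value of $b$ varies continuously from $b_+$ to $b_-$, where
\[
b_\pm=wm-\frac{aw}{2\epsilon_0}\Big(d\pm\sqrt{m+m\epsilon_0/a}\Big)^2,\qquad b_+<b_-\le wm .
\]
Every $b$ strictly between these values is attained. For such $b$ we have $b<wm$, so $\kappa\neq0$.

\begin{cor}\label{C1}
For $n=3$, $a,d>0$ and every $b\in(b_+,b_-)$, system \eqref{ZR} has exact solutions of the form \eqref{drom} whose envelope decays exponentially away from a moving straight line.
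\end{cor}

\section{Conclusion}

In two or more space dimensions, the point symmetries of the BR/ZR system are all of its generalized symmetries, and they account for all of its local conservation laws. Allowing Fourier multipliers in the sense of Section 2.6 produces nothing new. Thus the infinite-dimensional algebra found in \cite{GO} is not accompanied by a local or quasi-local hierarchy of commuting flows for any choice of the coefficients in \eqref{ZR}, in contrast with the DS limit.

The integrable DS equations do appear as exact travelling-wave reductions, at the velocities \eqref{c1} and \eqref{c2}, and they yield lumps and dromions. We have not considered degenerate dispersion, nonlocal symmetries depending explicitly on $t$ and $x$, or the stability of the solutions obtained.

\end{document}
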